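\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Optimal Universal Representations for the Rate-Distortion-Perception Tradeoff with Limited Common Randomness: Exact Characterization and Sharp Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much distortion is lost when one encoder must serve every perception threshold, under squared error, squared Wasserstein-2 perception, and limited common randomness (CR). For vector Gaussian sources, Wang et al. recently gave a greedy representation with a gap of at most $0.2897$ times the total variance and an optimal-to-achieved distortion ratio of at least $0.7517$. We first reduce the question, for any source, to the two extreme thresholds. Second, we determine the best Gaussian guarantees over all encoders by an exact variational formula. The optimal gap constant lies in $(0.0191,0.0209)$ and the optimal ratio lies in $(0.965,0.970)$. One representation achieves the gap $0.0209$ and the ratio $0.965$ together. Finally, we show that every square-integrable source has a representation with gap constant $(3-2\sqrt2)/2\approx0.0858$ and ratio $2\sqrt2-2\approx0.8284$, and that this ratio is the best possible.
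\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{erception-aware} compression judges a reconstruction both by its distance from the source sample and by the distance between the two distributions. Blau and Michaeli showed that these criteria conflict \cite{blau18} and added the second one to rate-distortion (RD) theory \cite{blau19}. In the resulting rate-distortion-perception (RDP) problem, the best code generally depends on the perception threshold. A stored bitstream, however, may be decoded many times with different demands on realism.

\subsection{Motivation and Challenges}
It is therefore natural to fix the encoder and adapt only the decoder. When common randomness (CR) is available, this can cause a loss, already for vector Gaussian sources. The known uniform bounds on the loss concern one particular choice, the encoder that is optimal for squared error. They do not say how much of the loss is unavoidable.

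Finding the unavoidable part raises three difficulties. An encoder has to be compared with a continuum of competitors, one for each threshold. The converse has to cover all block codes. Finally, the Gaussian problem has two coupled resource budgets, and its optimal allocation is known only implicitly.

\subsection{Related Work}
Saldi et al. \cite{saldi} and Wagner \cite{wagner} characterized coding with perfect realism and limited CR. Freirich et al. \cite{freirich} found the optimal decoder of a fixed representation under Wasserstein-2 perception. Qu et al. \cite{qu} obtained the distortion-rate-CR-perception (DRCP) function and evaluated it for Gaussian sources, extending the unlimited-CR solution of Qian et al. \cite{qian}.

Universal representations were introduced by Zhang et al. \cite{zhang}. For general sources with unlimited CR, they showed that the RD-optimal representation loses at most half the variance, and at most a factor of two, at perfect perception. There is no loss without CR \cite{yan}, for scalar Gaussian sources \cite{zhang,qu}, or for block coding of spherical sources \cite{sphere}. Vector Gaussian sources need not admit an exactly universal representation \cite{qu}. Zou et al. \cite{zou} give a two-dimensional example in which the RD-optimal one is suboptimal.

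The closest work is that of Wang et al. \cite{wang}. They characterized the optimal Gaussian allocation and proved that a greedy allocation, built on classical reverse waterfilling, has gap constant $0.2897$ and ratio $0.7517$. These constants are sharp for that allocation and are, to our knowledge, the best previous guarantees. We use their perfect-realism solution. We also borrow their variational form of the perception penalty, their single-crossing comparison of allocations, their derivative argument for the ratio, and their use of two-level spectra as extremal sources. Combining the optimizers of two objectives is a familiar device in bicriteria optimization; see, e.g., \cite{stein}.

\subsection{Main Contributions}
Below, the gap is the largest excess distortion over all thresholds, divided by the total variance. The ratio is the smallest quotient of optimal and achieved distortion.
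\begin{itemize}
\item \emph{Exact characterization.} For every source and all budgets, we give a necessary and sufficient condition for a prescribed guarantee to be achievable with one encoder (Theorem~\ref{thm:char}).
\item \emph{Optimal Gaussian guarantees.} We determine the full tradeoff between multiplicative and additive loss, optimized over all encoders and taken in the worst case over vector Gaussian sources and budgets (Theorem~\ref{thm:gauss}). This lowers the gap from $0.2897$ to below $0.0209$ and raises the ratio from $0.7517$ to above $0.965$. No choice of encoders can guarantee $0.0191$ or $0.970$ (Theorem~\ref{thm:numbers}).
\item \emph{Arbitrary sources.} Without any Gaussian assumption, we obtain the gap $0.0858$ and the optimal ratio $2\sqrt2-2$ (Theorem~\ref{thm:general}). Both improve on the general bounds of \cite{zhang} and on the Gaussian bounds of \cite{wang}.
\end{itemize}

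Section~II sets up the problem. Section~III gives the characterization and introduces an interpolated allocation. Section~IV derives the optimal guarantees, and Section~V concludes.

Notation: $\log$ is binary and $\ln$ is natural. We write $(a)_+=\max\{a,0\}$ and $\ln^+a=(\ln a)_+$. Entropy in nats is denoted by $\Ent$, and $h_{\rm b}$ is the binary entropy function in nats.

\section{Problem Formulation}
The source is i.i.d. with law $p_X$ on $\mathbb R^L$ and total variance $V\triangleq\E\|X-\E X\|^2\in(0,\infty)$. The rate $R\ge0$ and the CR budget $C\ge0$ are finite and measured in bits.

\begin{definition}[Encoder and DRCP Function \cite{qu}]
An encoder $f$ of block length $n$ consists of a seed $K$, uniform on $\mathcal K$ and independent of $X^n$, and a kernel $p_{J|X^nK}$ into $\mathcal J$, with $\log|\mathcal J|\le nR$ and $\log|\mathcal K|\le nC$. Let $D_f(P)$ be the least value of $\frac1n\E\|X^n-\hat X^n\|^2$ over decoders $p_{\hat X^n|JK}$ with $\frac1nW_2^2(p_{X^n},p_{\hat X^n})\le P$. The DRCP function is $D(R,C,P)\triangleq\inf_fD_f(P)$, where all block lengths are allowed.
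\end{definition}

For $H\ge G$, define
\begin{align}
\Dc(G,H;P)&\triangleq G+\bigl(\sqrt{H-G}-\sqrt P\bigr)_+^2\nonumber\\
&=\sup_{0\le\lambda<1}\Bigl\{(1-\lambda)G+\lambda H-\frac{\lambda P}{1-\lambda}\Bigr\}.\label{eq:sup}
\end{align}
The second form is from \cite[Appendix A]{wang} and follows by differentiating in $\lambda$. It shows that $\Dc$ is non-decreasing in $G$ and $H$. It also shows that $\Dc$ is $1$-Lipschitz in $(G,H)$ for the maximum norm, uniformly in $P$.

\begin{proposition}[Optimal Decoder {\cite[Theorems 1 and 3]{freirich}}]\label{prop:dec}
Let $\tilde X^n=\E[X^n|J,K]$ and
\[
G_f\triangleq\tfrac1n\E\|X^n-\tilde X^n\|^2,\qquad H_f\triangleq G_f+\tfrac1nW_2^2(p_{X^n},p_{\tilde X^n}).
\]
Then $D_f(P)=\Dc(G_f,H_f;P)$ for all $P\ge0$.
\end{proposition}

Thus $G_f$ is the distortion without a perception constraint, and $H_f$ is the distortion at perfect perception. Let $\cS$ be the closure of the set of all pairs $(G_f,H_f)$. We call its points \emph{representations}. By \eqref{eq:sup}, the curve of a representation is approached by actual encoders uniformly in $P$. A representation is \emph{minimal} if no other point of $\cS$ is at most as large in both coordinates.

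\begin{lemma}[Properties of the Region]\label{lem:region}
The set $\cS$ is compact and convex. Each of its points satisfies
\begin{equation}\label{eq:region}
0\le G\le V,\qquad H\le2G,\qquad G\le H-\frac{H^2}{4V}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

Hence $D(R,C,P)=\min_{\cS}\Dc(G,H;P)$. Its two extreme values are
\[
G^*\triangleq\min_{\cS}G=D(R,C,V),\qquad H^*\triangleq\min_{\cS}H=D(R,C,0),
\]
and $G^*\le H^*\le2G^*$.

\begin{definition}[Universality]
Let $\kappa\ge1$ and $\delta\ge0$. A representation $(G,H)$ is \emph{$(\kappa,\delta)$-universal} if
\[
\Dc(G,H;P)\le\kappa D(R,C,P)+\delta V\qquad\text{for all }P\ge0.
\]
A gap of $\delta$ corresponds to the pair $(1,\delta)$, and a ratio of $\eta$ to the pair $(1/\eta,0)$.
\end{definition}

For Gaussian sources we describe a rate of $r$ bits by $t=2r\ln2$, and set
\[
g(t)\triangleq e^{-t},\qquad h(t)\triangleq2\bigl(1-\sqrt{1-e^{-t}}\bigr).
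\]
Both functions are decreasing and convex on $[0,\infty)$.

\begin{proposition}[Vector Gaussian Sources]\label{prop:gauss}
Let $p_X=\mathcal N(0,\Gamma)$, where $\Gamma$ has eigenvalues $\gamma_1,\dots,\gamma_L>0$. An \emph{allocation} is a pair $\mathbf t,\mathbf t'\in[0,\infty)^L$ with $\sum_\ell t_\ell\le2R\ln2$ and $\sum_\ell t'_\ell\le2(R+C)\ln2$. Put
\[
G(\mathbf t)=\sum_\ell\gamma_\ell g(t_\ell),\qquad
H(\mathbf t,\mathbf t')=2\sum_\ell\gamma_\ell\Bigl(1-\sqrt{(1-e^{-t_\ell})(1-e^{-t'_\ell})}\Bigr).
\]
\begin{enumerate}
\item \cite[Theorem 3]{qu} $D(R,C,P)$ is the minimum of $\Dc(G(\mathbf t),H(\mathbf t,\mathbf t');P)$ over all allocations.
\item \cite{cover} For $R>0$, $G^*=G(\mathbf s)$, where $s_\ell=\ln^+(\gamma_\ell/\alpha)$ and $\alpha>0$ makes the rate constraint tight.
\item \cite[Corollary 4]{wang} For $R>0$, $H^*=H(\hat{\mathbf t},\hat{\mathbf t}')$, where
\begin{equation}\label{eq:that}
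\hat t_\ell=\ln^+\frac{\sqrt{b^2+4\gamma_\ell^2}+b}{2\nu},\qquad
\hat t'_\ell=\ln^+\frac{\sqrt{b^2+4\gamma_\ell^2}-b}{2\nu'},\qquad b=\nu-\nu',
\end{equation}
and $\nu,\nu'>0$ make both constraints tight.
\end{enumerate}
\end{proposition}

\section{Exact Characterization and Interpolated Allocation}
\subsection{Reduction to the Two Extreme Thresholds}
For $\lambda\in[0,1]$, let $F(\lambda)\triangleq\min_{\cS}\{(1-\lambda)G+\lambda H\}$.

\begin{lemma}[Support Function]\label{lem:support}
\hfill
\begin{enumerate}
\item For $\lambda<1$, $F(\lambda)=\inf_{P\ge0}\{D(R,C,P)+\lambda P/(1-\lambda)\}$.
\item For a Gaussian source, $F(\lambda)$ is the minimum of $(1-\lambda)G(\mathbf t)+\lambda H(\mathbf t,\mathbf t')$ over all allocations.
\item A minimal representation with $G\le a_0$ and $H\le a_1$ exists if and only if $F(\lambda)\le(1-\lambda)a_0+\lambda a_1$ for all $\lambda\in[0,1]$.
\end{enumerate}
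\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

In particular, the pair $(G(\mathbf t),H(\mathbf t,\mathbf t'))$ of any Gaussian allocation is matched or improved by a minimal representation.

\begin{theorem}[Characterization of Universality]\label{thm:char}
Fix $p_X$, $R$, $C$, $\kappa\ge1$ and $\delta\ge0$.
\begin{enumerate}
\item A minimal representation is $(\kappa,\delta)$-universal if and only if
\begin{equation}\label{eq:ends}
G\le\kappa G^*+\delta V,\qquad H\le\kappa H^*+\delta V.
\end{equation}
\item A $(\kappa,\delta)$-universal representation exists if and only if
\begin{equation}\label{eq:chord}
F(\lambda)\le\kappa\bigl[(1-\lambda)G^*+\lambda H^*\bigr]+\delta V\qquad\text{for all }\lambda\in[0,1].
\end{equation}
It can then be chosen to attain $D(R,C,P_0)$ at some threshold $P_0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:char}.
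\end{IEEEproof}

The unavoidable loss is therefore the amount by which the concave function $F$ rises above its chord. The RD-optimal encoder puts all of its loss at $P=0$. A design for an intermediate threshold divides the loss between the two ends.

\subsection{Interpolated Allocation}
Consider a Gaussian source with $R>0$. When $R=0$, there is only one representation, and it has no loss.

\begin{definition}[Interpolated Allocation]
For $\theta\in[0,1]$, let $\mathbf z=(1-\theta)\mathbf s+\theta\hat{\mathbf t}$. The interpolated allocation is $(\mathbf z,\hat{\mathbf t}')$. We write $G_\theta=G(\mathbf z)$ and $H_\theta=H(\mathbf z,\hat{\mathbf t}')$.
\end{definition}

This allocation is feasible, with $G_0=G^*$ and $H_1=H^*$. The next lemma removes the CR budget from the analysis.

\begin{lemma}[Elimination of the CR Budget]\label{lem:cr}
We have $H^*\ge\sum_\ell\gamma_\ell h(\hat t_\ell)$ and
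\begin{equation}\label{eq:cr}
H_\theta-H^*\le\Bigl(\sum_\ell\gamma_\ell\bigl[h(z_\ell)-h(\hat t_\ell)\bigr]\Bigr)_+.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cr}.
\end{IEEEproof}

It now suffices to verify an inequality for a single eigenmode. In scalar expressions, $z$ always stands for $(1-\theta)s+\theta t$.

\begin{lemma}[Pointwise Criterion]\label{lem:point}
Let $\kappa_0,\kappa_1\ge1$ and $\delta_0,\delta_1\ge0$. Suppose that for every $\theta\in(0,1)$ there is $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:point}
(1-\lambda)\bigl[g(z)-\kappa_0g(s)-\delta_0\bigr]+\lambda\bigl[h(z)-\kappa_1h(t)-\delta_1\bigr]\le0\qquad\text{for all }s,t\ge0.
\end{equation}
Then, for all $\Gamma$, $R>0$ and $C$, some $\theta\in[0,1]$ satisfies
\begin{equation}\label{eq:two}
G_\theta\le\kappa_0G^*+\delta_0V,\qquad H_\theta\le\kappa_1H^*+\delta_1V.
\end{equation}
\end{lemma}
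\begin{IEEEproof}
Let $\Theta_0$ and $\Theta_1$ be the sets of $\theta$ satisfying the first and the second inequality in \eqref{eq:two}. They are closed, with $0\in\Theta_0$ and $1\in\Theta_1$.

Fix $\theta\in(0,1)$. Apply \eqref{eq:point} to $(s_\ell,\hat t_\ell)$, multiply by $\gamma_\ell$, and sum. At least one of the two bracketed sums is non-positive. If the first is, then $\theta\in\Theta_0$. If the second is, then
\[
\sum_\ell\gamma_\ell\bigl[h(z_\ell)-h(\hat t_\ell)\bigr]\le(\kappa_1-1)\sum_\ell\gamma_\ell h(\hat t_\ell)+\delta_1V\le(\kappa_1-1)H^*+\delta_1V,
\]
and \eqref{eq:cr} gives $\theta\in\Theta_1$. The two sets thus cover $[0,1]$, and they intersect by connectedness.
\end{IEEEproof}

\section{Optimal Universality Guarantees}
\subsection{Vector Gaussian Sources}
For $\kappa\ge1$, let $\delta^\star(\kappa)$ be the least $\delta\ge0$ such that a $(\kappa,\delta)$-universal representation exists for all $L$, $\Gamma$, $R$ and $C$. The optimal gap and the optimal ratio are
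\[
\Delta^\star\triangleq\delta^\star(1),\qquad\eta^\star\triangleq\sup\{1/\kappa:\delta^\star(\kappa)=0\}.
\]
By \eqref{eq:chord}, $\delta^\star$ is continuous, so this supremum is attained. Define
\begin{equation}\label{eq:Phi}
\Phi_\kappa(\lambda,\theta;s,t)\triangleq(1-\lambda)\bigl[g(z)-\kappa g(s)\bigr]+\lambda\bigl[h(z)-\kappa h(t)\bigr].
\end{equation}

\begin{theorem}[Optimal Guarantee over All Encoders]\label{thm:gauss}
For every $\kappa\ge1$,
\begin{equation}\label{eq:main}
\delta^\star(\kappa)=\sup_{\lambda,\theta\in[0,1]}\min\Bigl\{\sup_{s\ge t\ge0}\Phi_\kappa(\lambda,\theta;s,t),\ \sup_{t\ge s\ge0}\Phi_\kappa(\lambda,\theta;s,t)\Bigr\}.
\end{equation}
Every smaller $\delta\ge0$ fails for some source with at most two distinct eigenvalues and some finite $C$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

\begin{remark}
The optimal gap is achieved by an explicit rule. The function $G_\theta-G^*$ is convex, non-negative and zero at $\theta=0$, so it is non-decreasing. Likewise, $H_\theta-H^*$ is non-increasing. The value of $\theta$ that equalizes them minimizes their maximum and can be found by bisection. By the proof of Theorem~\ref{thm:gauss}, their common value is at most $\Delta^\star V$. By \eqref{eq:sup}, this allocation loses at most $\Delta^\star V$ at every threshold.
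\end{remark}

We next bound the two constants from both sides.

\begin{theorem}[Universal Bounds for the Gap and the Ratio]\label{thm:numbers}
The optimal constants satisfy
\[
0.0191<\Delta^\star<0.0209,\qquad0.965<\eta^\star<0.970.
\]
Moreover, for every vector Gaussian source and all $R,C$, one representation $(G,H)$ satisfies, for all $P\ge0$,
\[
\Dc(G,H;P)-D(R,C,P)\le0.020808\operatorname{tr}(\Gamma),\qquad
\frac{D(R,C,P)}{\Dc(G,H;P)}\ge\frac1{1.036}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:numbers}.
\end{IEEEproof}

The worst-case gap is thus smaller than that of the greedy allocation by a factor of more than $13$. The worst-case relative excess distortion falls from about $33\%$ to at most $3.6\%$.

\subsection{Arbitrary Sources}
For a general source, we replace the interpolation of rates by time sharing between the two extreme encoders.

\begin{theorem}[Guarantees for Every Source]\label{thm:general}
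For every square-integrable source and all $R,C$, one representation $(G,H)$ satisfies, for all $P\ge0$,
\[
\Dc(G,H;P)\le D(R,C,P)+\frac{3-2\sqrt2}{2}\,V,\qquad
\Dc(G,H;P)\le\frac{1+\sqrt2}{2}\,D(R,C,P).
\]
The factor $(1+\sqrt2)/2$, that is, the ratio $2\sqrt2-2$, cannot be improved, even for finitely supported sources.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

\section{Conclusion}
The loss from using one encoder at all perception thresholds is governed by the two extreme thresholds. For vector Gaussian sources, its worst-case value is given by \eqref{eq:main}: about two percent of the total variance, or between three and four percent of the optimal distortion. For arbitrary sources, the optimal multiplicative loss is $(1+\sqrt2)/2$.

Two points remain open. We have enclosed $\Delta^\star$ and $\eta^\star$ in short intervals but have no closed form for them. We also do not know the optimal gap constant for arbitrary sources, which our results place between $0.0191$ and $0.0858$.

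\appendices
\section{Proof of Lemmas~\ref{lem:region} and~\ref{lem:support}}\label{app:region}
\subsubsection*{1) Lemma~\ref{lem:region}}
Clearly $0\le G_f\le V$. The pair $(X^n,\tilde X^n)$ is a coupling of its marginals, so $H_f\le2G_f$. The two vectors have the same mean and have total variances $nV$ and $n(V-G_f)$. Minkowski's inequality therefore gives
\[
H_f-G_f\ge\bigl(\sqrt V-\sqrt{V-G_f}\bigr)^2.
\]
Equivalently, $2V-H_f\le2\sqrt{V(V-G_f)}$. The left-hand side is non-negative, and squaring yields the last inequality in \eqref{eq:region}. These inequalities pass to the closure, which is bounded and hence compact.

Given encoders of lengths $n_1$ and $n_2$, run $k_1$ copies of the first and $k_2$ copies of the second on consecutive blocks, with independent seeds. Both budgets are respected. The squared error adds over blocks, and so does $W_2^2$ between product measures. The new pair $(G_f,H_f)$ is thus the average of the two given pairs with weights proportional to $k_1n_1$ and $k_2n_2$. Such weights are dense, so $\cS$ is convex.

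\subsubsection*{2) Lemma~\ref{lem:support}}
For $\lambda<1$, Eq.~\eqref{eq:sup} gives
\begin{equation}\label{eq:conj}
\Dc(G,H;P)+\frac{\lambda P}{1-\lambda}\ge(1-\lambda)G+\lambda H,
\end{equation}
with equality at $P=(1-\lambda)^2(H-G)$. Minimizing over $P$ and over $\cS$ proves part 1. Minimizing over $P$ and over allocations, and using Proposition~\ref{prop:gauss}, proves part 2 for $\lambda<1$. For $\lambda=1$, part 2 is the case $P=0$ of that proposition.

For part 3, the minimax theorem gives
\[
\min_{\cS}\max\{G-a_0,H-a_1\}=\max_{\lambda\in[0,1]}\{F(\lambda)-(1-\lambda)a_0-\lambda a_1\}.
\]
If this number is non-positive, minimize $G+H$ over the points of $\cS$ with $G\le a_0$ and $H\le a_1$. The minimizer is a minimal representation. The converse is immediate.

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}
Taking $P=V$ and $P=0$ shows that \eqref{eq:ends} is necessary for any representation, minimal or not.

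For sufficiency, let $(G,H)$ be minimal and satisfy \eqref{eq:ends}. Let $(G',H')\in\cS$ be arbitrary, and put $W=H-G$ and $W'=H'-G'$. We must show that
\[
\phi(p)\triangleq G+a^2-\kappa(G'+a'^2)\le\delta V\qquad\text{for all }p\ge0,
\]
where $a=(\sqrt W-p)_+$ and $a'=(\sqrt{W'}-p)_+$.

If $W\le W'$, then $a\le a'$, and $\phi(p)\le G-\kappa G^*\le\delta V$.

If $W>W'$, then $G\le G'$, because otherwise $(G',H')$ would be smaller in both coordinates. The function $\phi$ is continuously differentiable, with $\phi'(p)=2(\kappa a'-a)$. Wherever $\phi'(p)>0$,
\[
\phi(p)\overset{(a)}{\le}(1-\kappa)G+a^2-\frac{a^2}{\kappa}=(\kappa-1)\Bigl(\frac{a^2}{\kappa}-G\Bigr)\overset{(b)}{\le}0.
\]
Step $(a)$ uses $G'\ge G$ and $a'>a/\kappa$. Step $(b)$ uses $a^2\le W\le G$, which follows from \eqref{eq:region}. Hence $\phi$ is non-increasing on every interval where it is positive, and
\[
\phi(p)\le\max\{0,\phi(0)\}=(H-\kappa H')_+\le\delta V.
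\]
This proves part 1. The equivalence in part 2 follows from part 1, the necessity of \eqref{eq:ends}, and Lemma~\ref{lem:support}.

Finally, a minimal point of the convex set $\cS$ minimizes $(1-\lambda)G+\lambda H$ for some $\lambda\in[0,1]$, by the separation theorem. If $\lambda=1$, it is optimal at $P_0=0$. Otherwise it is optimal at $P_0=(1-\lambda)^2(H-G)$, by \eqref{eq:conj} and its equality case.

\section{Proof of Lemma~\ref{lem:cr}}\label{app:cr}
Let $w_\ell=\sqrt{1-e^{-\hat t'_\ell}}\in[0,1]$. For every $\mathbf t$,
\begin{equation}\label{eq:Hw}
H(\mathbf t,\hat{\mathbf t}')=\sum_\ell\gamma_\ell\bigl[2(1-w_\ell)+w_\ell h(t_\ell)\bigr].
\end{equation}
Since $h\le2$, the first claim follows.

By \eqref{eq:that}, both $\hat t_\ell$ and $\hat t'_\ell$ are positive exactly when $\gamma_\ell^2>\nu\nu'$, and
\[
\nu\bigl(e^{\hat t_\ell}-1\bigr)=\nu'\bigl(e^{\hat t'_\ell}-1\bigr).
\]
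As $\sum_\ell\hat t'_\ell\ge\sum_\ell\hat t_\ell>0$, this forces $b=\nu-\nu'\ge0$. Consequently,
\[
\gamma_\ell e^{-\hat t_\ell}=\min\Bigl\{\gamma_\ell,\ \frac{2\nu}{\sqrt{4+b^2/\gamma_\ell^2}+b/\gamma_\ell}\Bigr\}
\]
is a non-decreasing function of $\gamma_\ell$. So is $w_\ell$.

Suppose that $\hat t_i>s_i$ and $\hat t_j<s_j$. Then $s_j>0$, and
\[
\gamma_ie^{-\hat t_i}<\gamma_ie^{-s_i}\le\alpha=\gamma_je^{-s_j}<\gamma_je^{-\hat t_j}.
\]
Thus $\gamma_i<\gamma_j$ and $w_i\le w_j$. We can therefore pick $\bar w\in[0,1]$ with $w_i\le\bar w\le w_j$ for all such $i$ and $j$.

The difference $h(z_\ell)-h(\hat t_\ell)$ is non-negative for indices of the first kind, non-positive for indices of the second kind, and zero otherwise. By \eqref{eq:Hw},
\[
H_\theta-H^*=\sum_\ell\gamma_\ell w_\ell\bigl[h(z_\ell)-h(\hat t_\ell)\bigr]\le\bar w\sum_\ell\gamma_\ell\bigl[h(z_\ell)-h(\hat t_\ell)\bigr],
\]
which implies \eqref{eq:cr}.

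\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
Let $A(\lambda,\theta)$ and $B(\lambda,\theta)$ be the suprema in \eqref{eq:main} over $s\ge t$ and over $t\ge s$, respectively. Let $\bar\delta$ be the right-hand side of \eqref{eq:main}. Letting $s=t\to\infty$ shows that $A,B\ge0$.

\subsection{Achievability}
Fix $\theta$. The sets $\{\lambda:A\le\bar\delta\}$ and $\{\lambda:B\le\bar\delta\}$ are closed, because $A$ and $B$ are suprema of affine functions of $\lambda$. They cover $[0,1]$ by the definition of $\bar\delta$.

Since $h$ and $g$ are decreasing and $\kappa\ge1$, we have $A(1,\theta)=B(0,\theta)=0$. Both sets are therefore nonempty, and they have a common point $\lambda$. For this $\lambda$, Eq.~\eqref{eq:point} holds with $\kappa_0=\kappa_1=\kappa$ and $\delta_0=\delta_1=\bar\delta$. Lemmas~\ref{lem:point} and~\ref{lem:support} and Theorem~\ref{thm:char} give $\delta^\star(\kappa)\le\bar\delta$.

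\subsection{Converse}
Let $0\le\delta<\bar\delta$. There are $\lambda,\theta$ and points $(s_1,t_1)$, $(s_2,t_2)$, with $s_1\ge t_1$ and $t_2\ge s_2$, at which $\Phi_\kappa>\delta$. Since $\Phi_\kappa\le0$ on the diagonal, both inequalities between coordinates are strict. By continuity, we may take all four coordinates positive and rational. Choose positive integers $n_1,n_2$ with
\[
n_1(s_1-t_1)=n_2(t_2-s_2).
\]

Let $c_\lambda=(1-\lambda)g+\lambda h$ and $z_i=(1-\theta)s_i+\theta t_i>0$. Consider the Gaussian source with eigenvalue $\gamma_i=-1/c_\lambda'(z_i)>0$ of multiplicity $n_i$, for $i=1,2$. Define $R$ by
\[
2R\ln2=\sum_in_is_i=\sum_in_it_i=\sum_in_iz_i.
\]
Convexity gives $\gamma_ic_\lambda(t)\ge\gamma_ic_\lambda(z_i)-(t-z_i)$ for all $t\ge0$. Also, $H(\mathbf t,\mathbf t')\ge\sum_\ell\gamma_\ell h(t_\ell)$ for every allocation. Summing over the modes and using the rate constraint, Lemma~\ref{lem:support} yields, for every $C$,
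\[
F(\lambda)\ge\sum_in_i\gamma_ic_\lambda(z_i).
\]

On the other hand, the rates $s_i$ give $G^*\le\sum_in_i\gamma_ig(s_i)$. The rates $t_i$, with the second budget divided equally among the modes, give $H^*\le\sum_in_i\gamma_ih(t_i)+o(1)$ as $C\to\infty$. Therefore
\[
F(\lambda)-\kappa\bigl[(1-\lambda)G^*+\lambda H^*\bigr]\ge\sum_in_i\gamma_i\Phi_\kappa(\lambda,\theta;s_i,t_i)-o(1).
\]
The right-hand side exceeds $\delta V$ for all large $C$. By Theorem~\ref{thm:char}, no $(\kappa,\delta)$-universal representation exists for this source and these budgets.

\section{Proof of Theorem~\ref{thm:numbers}}\label{app:numbers}
\subsection{Impossibility Bounds}
We evaluate \eqref{eq:Phi} at two points for each constant. For $\lambda=0.35$ and $\theta=0.569$,
\[
\Phi_1(\lambda,\theta;1.3,0.73)=0.01917\ldots,\qquad\Phi_1(\lambda,\theta;0,0.05)=0.01912\ldots
\]
Hence $\Delta^\star>0.0191$ by \eqref{eq:main}.

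For $\lambda=0.33$ and $\theta=0.45$, we have $\Phi_{1.031}(\lambda,\theta;0,0.11)=0.00098\ldots$. Since $h(t)/g(t)\to1$,
\[
\lim_{t\to\infty}e^t\,\Phi_{1.031}(\lambda,\theta;t+\tfrac12,t)=e^{-0.275}-1.031\,(0.67e^{-0.5}+0.33)=0.00036\ldots
\]
Hence $\delta^\star(1.031)>0$, and $\eta^\star\le1/1.031<0.970$.

\subsection{Reduction of Achievability to Three Cases}
Put $\kappa=1.036$, $c=0.102$ and $\delta=2c^2=0.020808$. We verify the hypothesis of Lemma~\ref{lem:point} in the following cases.
\[
\begin{array}{c|cc|cc|c}
\text{Case}&\kappa_0&\delta_0&\kappa_1&\delta_1&m\\\hline
\text{I}&\kappa&0&\kappa&0&1.7\\
\text{II}&1&\delta&1&\delta&2.42\\
\text{III}&\kappa&0&1&\delta&2
\end{array}
\]
This is enough. Since $G^*\le H^*$, one of the three cases gives
\[
G_\theta\le\min\{\kappa G^*,G^*+\delta V\},\qquad H_\theta\le\min\{\kappa H^*,H^*+\delta V\}.
\]
By Theorem~\ref{thm:char}, a minimal representation below $(G_\theta,H_\theta)$ is then both $(\kappa,0)$-universal and $(1,\delta)$-universal. Note that $1/\kappa>0.965$.

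Given $\theta\in(0,1)$, choose $\lambda$ by
\[
\sigma\triangleq\frac{\lambda}{1-\lambda}=\frac{\theta}{m(1-\theta)}.
\]
Then \eqref{eq:point} becomes
\begin{equation}\label{eq:Psi}
\Psi(s,t)\triangleq g(z)-\kappa_0g(s)+\sigma\bigl[h(z)-\kappa_1h(t)\bigr]\le\delta_0+\sigma\delta_1.
\end{equation}
This is clear for $s=t$. We treat the two remaining regions separately.

\subsection{The Region $t>s$}
With $\tau=t-s$,
\[
e^s\Psi(s,s+\tau)=(e^{-\theta\tau}-\kappa_0)+\sigma\,e^sh(s+\tau)\Bigl[\frac{h(s+\theta\tau)}{h(s+\tau)}-\kappa_1\Bigr].
\]
The formula $h(t)=2e^{-t}/(1+\sqrt{1-e^{-t}})$ shows that $e^th(t)$ is decreasing and that $\ln h$ is convex. Thus both $e^sh(s+\tau)$ and the bracket are non-increasing in $s$. The first term is negative and does not depend on $s$. It follows that $\Psi(s,s+\tau)\le\max\{0,\Psi(0,\tau)\}$, so we may assume $s=0$.

Define
\begin{align*}
v&=\sqrt{1-e^{-\theta t}}\in(0,1),&w&=\sqrt{1-e^{-t}}-v>0,\\
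M&=m(v^2+\kappa_0-1+\delta_0),&E&=2(\kappa_1-1)(1-v)+\delta_1.
\end{align*}
Then \eqref{eq:Psi} reads $m\sigma(2\kappa_1w-E)\le M$. Concavity of $1-e^{-t}$ gives $v^2\ge\theta(v+w)^2$, that is,
\[
m\sigma\,w(w+2v)\le v^2.
\]
We claim that it suffices to prove
\begin{equation}\label{eq:ME}
\kappa_1v-M\le\sqrt{ME}.
\end{equation}
Indeed, \eqref{eq:ME} gives
\[
2\kappa_1v^2w\le2Mvw+2\sqrt{ME}\,vw\le2Mvw+Mw^2+Ev^2.
\]
Hence $v^2(2\kappa_1w-E)\le Mw(w+2v)\le Mv^2/(m\sigma)$, as required.

\subsubsection*{1) Case I}
For $v\ge0.62$, we have $\kappa v\le1.7v^2\le M$. For $v\le0.62$, expansion gives
\begin{align*}
ME-(\kappa v-M)^2&=-2.89v^4+3.4v^3-1.158976v^2+0.1224v+0.00066096\\
&=v\bigl(v-\tfrac14\bigr)^2(1.955-2.89v)+\bigl(0.00066096+0.0002125v-0.000851v^2\bigr).
\end{align*}
Both terms are non-negative on $[0,0.62]$.

\subsubsection*{2) Case II}
Here $\sqrt{ME}=0.2244\sqrt{v^2+\delta}\ge0.2244\,(0.8v+0.6\sqrt\delta)$ by the Cauchy--Schwarz inequality, and $\sqrt\delta>0.144$. Thus
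\[
M+\sqrt{ME}-v\ge2.42v^2-0.8205v+0.0697>0,
\]
because $0.8205^2<0.6733<4\cdot2.42\cdot0.0697$.

\subsubsection*{3) Case III}
Here $\sqrt M=\sqrt{2(v^2+0.036)}\ge v+0.18$ and $\sqrt E>0.14$. Thus
\[
M+\sqrt{ME}-v\ge2v^2-0.86v+0.0972>0,
\]
because $0.86^2<8\cdot0.0972$.

\subsection{The Region $s>t$}
\subsubsection*{1) Case I}
The function $h-g=(1-\sqrt{1-e^{-t}})^2$ is non-negative and decreasing, and $z\ge t$. Hence $h(z)-\kappa h(t)\le g(z)-\kappa g(t)$, and
\[
(1-\lambda)\Psi(s,t)\le e^{-z}-\kappa\bigl[(1-\lambda)e^{-s}+\lambda e^{-t}\bigr]\le e^{-z}\bigl(1-\kappa e^{-d}\bigr).
\]
The last step is the weighted arithmetic-geometric mean inequality, with
\[
d=\theta\ln\frac\theta\lambda+(1-\theta)\ln\frac{1-\theta}{1-\lambda}.
\]
The quantity $d$ is the Bregman divergence of $x\mapsto\ln(1+e^x)$ between the log-odds of $\lambda$ and $\theta$, which differ by $\ln m$. This function has second derivative at most $1/4$. As in Hoeffding's lemma,
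\[
d\le\tfrac18(\ln1.7)^2<0.0352<\ln1.036,
\]
so $\Psi\le0$.

\subsubsection*{2) Cases II and III}
Let $x=s-z$ and $y=z-t$, so that $x=m\sigma y$. Put $\xi=e^{-z/2}\in(0,1)$ and $\mu=(1-\xi^2)^{-1/2}$. Then
\[
h'(z)=-\mu\xi^2,\qquad h''(z)=\tfrac12\mu\xi^2(1+\mu^2)\ge\mu^2\xi^2,
\]
and $h''$ is decreasing. Taylor's formula gives
\[
h(t)-h(z)+\delta\ge\mu\xi^2y+\tfrac12\mu^2\xi^2y^2+2c^2\ge\mu\xi(\xi+2c)\,y.
\]
Therefore \eqref{eq:Psi} follows once we find $\rho$ with
\begin{equation}\label{eq:rho}
\xi^2(1-\kappa_0e^{-x})-\delta_0\le\rho x,\qquad m\rho\sqrt{1-\xi^2}\le\xi(\xi+2c).
\end{equation}

In Case II, take $\rho=\zeta^2$ with $\zeta=(\xi-c)_+$. The Cauchy--Schwarz inequality gives
\[
(\zeta^2x+2c^2)\Bigl(\frac1x+\frac12\Bigr)\ge(\zeta+c)^2\ge\xi^2.
\]
Together with $1-e^{-x}\le2x/(2+x)$, this proves the first inequality in \eqref{eq:rho}. The second is trivial if $\zeta=0$. Otherwise, use $\sqrt{1-\xi^2}\le(5-3\xi)/4$ and
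\begin{align*}
4\xi(\xi+2c)-2.42\,\zeta^2(5-3\xi)&=7.26\zeta^3-7.35948\zeta^2+1.632\zeta+0.124848\\
&\ge(\zeta-0.536)^2(7.26\zeta+0.42324)+0.003\qquad(0\le\zeta\le1).
\end{align*}
The last inequality holds because the cubic and quadratic coefficients on its two sides agree, and the remaining affine function is positive on $[0,1]$.

In Case III, take $\rho=0.8\xi^2$. The maximum of $1-\kappa e^{-x}-0.8x$ is $0.2-0.8\ln1.295<0$, which proves the first inequality in \eqref{eq:rho}. The second follows from
\[
1.6\,\xi\sqrt{1-\xi^2}\le\xi+(0.6\xi-0.8\xi^3)\le\xi+0.2<\xi+2c.
\]
This completes the proof.

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
\subsection{Universality of the Bounds}
Rescale the source so that $V=1$. Let $b=(\sqrt2-1)/2$, so that $2b^2=(3-2\sqrt2)/2$. Define
\[
p=\min\{bG^*,2b^2\},\qquad q=\min\{bH^*,2b^2\}.
\]
By Theorem~\ref{thm:char}, it suffices to find a point of $\cS$ below $(G^*+p,H^*+q)$ and then pass to a minimal one.

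The set $\cS$ contains points $(G^*,H^*+y)$ and $(G^*+x,H^*)$ with $x,y\ge0$. By \eqref{eq:region},
\begin{equation}\label{eq:xy}
x\le H^*-\tfrac14(H^*)^2-G^*,\qquad y\le2G^*-H^*.
\end{equation}
We may assume $x,y>0$. By convexity, $\cS$ contains $(G^*+\theta x,H^*+(1-\theta)y)$ for all $\theta\in[0,1]$. It is thus enough to show that $p/x+q/y\ge1$. For any $\omega>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\frac px+\frac qy\ge\frac{(\sqrt{\omega p}+\sqrt q)^2}{\omega x+y}.
\end{equation}

\subsubsection*{1) $H^*\le2b$}
Here $p=bG^*$ and $q=bH^*$. By \eqref{eq:xy}, $G^*\ge x+y$ and $H^*\ge2x+y$. Hence
\[
\frac px+\frac qy\ge b\Bigl(2+\frac yx+\frac{2x}y\Bigr)\ge b(2+2\sqrt2)=1.
\]

\subsubsection*{2) $G^*\ge2b$}
Here $p=q=2b^2$. Take $\omega=2$ in \eqref{eq:cs}. The numerator is $2b^2(\sqrt2+1)^2=1/2$. The denominator is at most $H^*-(H^*)^2/2\le1/2$.

\subsubsection*{3) $G^*<2b<H^*$}
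Here $p=bG^*$ and $q=2b^2$, and $G^*>b$ because $H^*\le2G^*$. Take $\omega=3/2$. The denominator in \eqref{eq:cs} is at most
\[
\tfrac12H^*-\tfrac38(H^*)^2+\tfrac12G^*\le\tfrac16+\tfrac12G^*.
\]
The numerator is concave in $G^*$, so we only need to compare it with this affine bound at $G^*=b$ and $G^*=2b$. At these two points the numerator exceeds $0.29$ and $0.42$, while the bound is below $0.28$ and $0.38$.

\subsection{Sharpness of the Ratio}
For a large integer $N$, define $p\in(0,1/2)$ by $Nh_{\rm b}(p)=\ln N$. Put $\beta=1/(\sqrt2Np)$ and $\epsilon=1/\ln(1/p)$. Then $\epsilon\to0$ as $N\to\infty$, and $Np\le\epsilon\ln N$.

Let $Z$ be uniform on $\{1,\dots,N\}$, and let $Y_1,\dots,Y_N$ be fair bits, all independent. With $\mathbf e_j$ the standard basis of $\mathbb R^N$, consider
\[
X=\bigl(\mathbf e_Z/\sqrt2,\ \sqrt\beta\,Y_1,\dots,\sqrt\beta\,Y_N\bigr),\qquad R=N,\qquad C=\log N.
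\]

Sending only the bits gives $G^*\le1/2$. To bound $H^*$, we use the perfect-realism coding theorem \cite{saldi,wagner}, which is also the case $P=0$ of \cite[Theorem 1]{qu}. It gives $H^*\le\E\|X-\hat X\|^2$ for every Markov chain $X-U-\hat X$ with $p_{\hat X}=p_X$, $I(X;U)\le R$ and $I(\hat X;U)\le R+C$.

Let $U=\hat X$ keep $Z$ and flip each bit independently with probability $p$. Then $I(X;U)=R$ and $I(\hat X;U)=R+C$ in bits. Thus $H^*\le\beta Np=1/\sqrt2$. With $\lambda=\sqrt2-1$, we obtain
\begin{equation}\label{eq:upperchord}
(1-\lambda)G^*+\lambda H^*\le2-\sqrt2.
\end{equation}

Now take any encoder $f$. Let $\pi$ be the least error probability for guessing $Z$ from $(J,K)$, averaged over the $n$ time instants. Let $\bar u$ be the expected conditional variance of a bit given $(J,K)$, averaged over time and over the $N$ bits. The bits contribute $G_Y=\beta N\bar u$ to $G_f$.

If $Z$ has posterior $(\pi_j)$, the conditional variance of $\mathbf e_Z/\sqrt2$ is $\frac12(1-\sum_j\pi_j^2)\ge\frac12(1-\max_j\pi_j)$. A decoder with perfect perception outputs points of the source alphabet, so it pays $1$ whenever it gets $Z$ wrong. Consequently,
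\begin{equation}\label{eq:GHlower}
G_f\ge\tfrac12\pi+G_Y,\qquad H_f\ge\pi+G_Y.
\end{equation}

For $r\in(0,1)$ and $u=r(1-r)$,
\[
h_{\rm b}(r)=u\ln\frac1u+r^2\ln\frac1r+(1-r)^2\ln\frac1{1-r}\le u\ln\frac1u+2u\le\Bigl(1+\ln\frac1p\Bigr)u+p,
\]
where both inequalities use $\ln a\le a-1$. The resulting bound also holds for $r\in\{0,1\}$. Therefore
\begin{align*}
\ln N&\overset{(a)}{\le}\tfrac1n\Ent(X^n|J,K)\\
&\overset{(b)}{\le}\ln2+\pi\ln N+N\Bigl[\Bigl(1+\ln\frac1p\Bigr)\bar u+p\Bigr]\\
&\overset{(c)}{\le}\ln2+\bigl[\pi+\sqrt2(1+\epsilon)G_Y+\epsilon\bigr]\ln N.
\end{align*}
Step $(a)$ uses the rate constraint and the independence of $K$ and $X^n$. Step $(b)$ uses subadditivity of entropy, Fano's inequality, and the bound on $h_{\rm b}$. Step $(c)$ uses $\bar u=\sqrt2\,pG_Y$ and $Np\le\epsilon\ln N$.

Hence $\pi+\sqrt2G_Y\ge1-o(1)$ as $N\to\infty$, uniformly over all encoders. By \eqref{eq:GHlower},
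\[
(1-\lambda)G_f+\lambda H_f\ge\frac{\pi+\sqrt2G_Y}{\sqrt2}\ge\frac{1-o(1)}{\sqrt2}.
\]
The same bound holds for $F(\lambda)$. Combining it with \eqref{eq:upperchord} and \eqref{eq:chord}, a $(\kappa,0)$-universal representation can exist for all $N$ only if
\[
\kappa\ge\frac1{\sqrt2(2-\sqrt2)}=\frac{1+\sqrt2}2.
\]
This completes the proof.

\end{document}
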